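\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Exact Constants for Spatially Adaptive \\ Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Haar wavelet density estimator, with explicit thresholds, that satisfies a local oracle inequality simultaneously at all points of an interval, for every sample size and every density. The bias enters with constant one and the stochastic term with a constant $\kappa_q$ that depends on the moment $q$ of the weighted sup-norm loss: $\kappa_q=2$ for $q\le2$ and $\kappa_q=\sqrt{q/2}+\sqrt{2/q}$ for $q>2$. No estimator can improve either constant. We also find the exact constant, in probability, for simultaneous adaptation to pointwise H\"older smoothness of any order. For orders up to one it is the Korostelev--Nussbaum constant for a sample four times smaller.
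\end{abstract}

\section{Introduction}

A density $f$ can be rough in one place and smooth in another, and an estimator based on a sample $X_1,\dots,X_n$ should be as accurate at each point as the local behaviour of $f$ permits. A demanding way to express this is to ask that
\begin{equation}\label{loss}
\sup_x\frac{|\hat f_n(x)-f(x)|}{r(n,x,f)}
\end{equation}
be small, where $r(n,x,f)$ is the error of an oracle that knows the best resolution level at $x$. Gach, Nickl and Spokoiny \cite{gns} proved that \eqref{loss} is stochastically bounded for a histogram whose bins are selected by the method of Lepski, Mammen and Spokoiny \cite{lms}. They assume that $f$ is bounded above and away from zero, obtain their thresholds from a propagation condition that is evaluated by simulation, and adapt to H\"older exponents up to one.

Later work has widened the scope of this result. Patschkowski and Rohde \cite{pr19} constructed locally adaptive confidence bands under a self-similarity condition, and Ro\v{c}kov\'a and Rousseau \cite{rr} obtained posterior contraction in the loss \eqref{loss} for white noise and regression. At a fixed point, adaptation to small values of $f$ is studied in \cite{pr16}, and adaptation to arbitrarily high smoothness on irregular domains in \cite{bk}. Explicit uniform deviation bounds for linear estimators are given in \cite{por}. These results concern rates and do not identify optimal constants. Exact constants are known in three other situations: sup-norm loss with known smoothness \cite{kor,don,kn,gai}, sup-norm loss with unknown but spatially constant smoothness \cite{lep,tsy,ber}, and adaptation at one fixed point \cite{ls,tsy,kt,but}. To our knowledge the smallest attainable value of \eqref{loss} has not been determined.

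The first aim of this article is to determine it. We give an oracle inequality that holds for all $n$, makes no assumption on $f$, and contains the rates of \cite{gns}. We then show that its constants are optimal among all estimators. In probability, and for moments of order $q\le2$, spatial adaptation multiplies the stochastic error of the oracle by exactly $2$ and leaves its bias unchanged. For $q>2$ the factor becomes $\sqrt{q/2}+\sqrt{2/q}$. The reason for the factor $2$ is that a spatially adaptive estimator must decide correctly, at polynomially many locations at once, whether a small bump is present. One multiple of the noise level is spent on avoiding false detections and another on avoiding misses, as in exact variable selection \cite{bnst}.

The second aim is to pass from Haar wavelets to arbitrary smoothness without losing constants. We construct one estimator that adapts to every pointwise H\"older exponent $t>0$, to the local H\"older constant and to the value $f(x)$, simultaneously in $x$, and we prove a matching lower bound. This part is asymptotic and is stated in probability.

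Several ingredients are borrowed. Our recursion is a relative of Lepski's method in the confidence interval form of Goldenshluger and Nemirovski \cite{gn}, but it moves a running estimate instead of selecting a level. Critical values that depend on the scale appear in \cite{ds}. Raising them with the power of the loss, and letting the kernel vary with the bandwidth, are ideas from \cite{ls,kt}. The extremal problem in Section \ref{sec:bias} is of the type solved by Sacks and Ylvisaker \cite{sy}, and the link between such problems and sup-norm constants is due to Donoho \cite{don}.

\section{Uniform spatial adaptation by successive clipping}

Let $X_1,\dots,X_n$ be i.i.d.\ with density $f:\mathbb R\to[0,\infty)$, to be estimated on $(0,1]$. For $j\ge0$ let $\mathcal D_j$ consist of the intervals $(k2^{-j},(k+1)2^{-j}]$, $0\le k<2^j$, and let $I_j(x)$ be the one containing $x$. Put $n_j=n2^{-j}$ and, for $I\in\mathcal D_j$,
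\[
f_I=2^j\int_If,\qquad Y_I=\frac{\#\{i:X_i\in I\}}{n_j}.
\]
These are the values on $I$ of the Haar projection of $f$ and of the histogram. Probabilities of suprema are outer probabilities where necessary, and $C$ denotes constants that may change from line to line.

\subsection{Estimation procedure}

Given nonempty compact intervals $C_0,C_1,\dots$, set $\theta_{-1}=0$ and
\begin{equation}\label{clip}
\theta_j=\text{the point of $C_j$ nearest to }\theta_{j-1}.
\end{equation}
The intervals will be ordered from coarse to fine resolution. The next lemma shows that only one of them has to be short. The later ones merely have to come close to the target, and the earlier ones do not matter.

\begin{lemma}\label{lem:clip}
For all $v\in\mathbb R$ and $0\le l\le J$,
\[
|\theta_J-v|\le\max\Big\{\max_{c\in C_l}|c-v|,\ \max_{l<j\le J}\dist(v,C_j)\Big\}.
\]
\end{lemma}
\begin{proof}
The point $\theta_j$ lies between $\theta_{j-1}$ and any point of $C_j$, in particular the one nearest to $v$. Hence $|\theta_j-v|\le\max\{|\theta_{j-1}-v|,\dist(v,C_j)\}$. Iterate, starting from $\theta_l\in C_l$.
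\end{proof}

\subsection{Choice of the thresholds}

Fix a moment $q\ge0$ and a confidence parameter $u\ge\max(1,q)$. For $0\le l\le j$ define
\[
\lambda_j=j\log2+3\log(j+1)+u,\qquad
\lambda_{l,j}=\lambda_j+\frac q2(j-l)\log2,\qquad
s_{l,j}=\sqrt{\frac{\lambda_{l,j}}{2n_j}}.
\]
We use the binomial confidence limits
\[
F^-(y,s)=(\sqrt y-s)_+^2,\qquad F^+(y,s)=\big(s+\sqrt{y+s^2}\big)^2,
\]
which are nondecreasing in $y$ and satisfy
\begin{equation}\label{F}
y-2s\sqrt y\le F^-(y,s)\le y\le F^+(y,s)\le y+2s\sqrt y+4s^2.
\end{equation}
With $\mathcal D_{l,j}(x)=\{I\in\mathcal D_j:I\subseteq I_l(x)\}$, set
\begin{equation}\label{Cj}
C_j(x)=\Big[\min_{l\le j}\max_{I\in\mathcal D_{l,j}(x)}F^-(Y_I,s_{l,j}),\ \ \max_{l\le j}\min_{I\in\mathcal D_{l,j}(x)}F^+(Y_I,s_{l,j})\Big].
\end{equation}
The term $l=j$ is an ordinary confidence interval around $Y_{I_j(x)}$. The other terms widen it when the apparent feature at $x$ is isolated within a much longer interval $I_l(x)$, which is where a false detection is most costly.

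Apply \eqref{clip} to the intervals $C_j(x)$. Their left endpoints lie in $[0,2^j]$, so $0\le\theta_j\le2^j$. For $j\ge3n$ we have $s_{j,j}^2\ge2^j$ and thus $C_j(x)\supseteq[0,2^j]$. The sequence $\theta_j$ is therefore eventually constant, and we define $\hat f_n(x)$ to be its final value.

\subsection{Local bias and local smoothness}\label{sec:bias}

We measure the bias at level $j$ by
\[
b_j(x)=\esssup_{y\in I_j(x)}|f(y)-f(x)|\in[0,\infty].
\]
The constant in the oracle inequality is
\begin{equation}\label{kappa}
\kappa_q=\max_{0\le D\le1}\Big(\sqrt{1-D}+\sqrt{1+qD/2}\Big)=
\begin{cases}2,&q\le2,\\ \sqrt{q/2}+\sqrt{2/q},&q>2.\end{cases}
\end{equation}
The function of $D$ is concave, with maximum at $D=0$ if $q\le2$ and at $D=1-2/q$ otherwise.

For $t,L,\eta>0$ we write $f\in\mathcal C(t,x,L,\eta)$ if there is a polynomial $P$ of degree at most $t$ such that
\[
|f(x+y)-P(y)|\le L|y|^t\qquad\text{for all }|y|\le\eta.
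\]
For $t\le1$ this class contains the local H\"older ball of \cite{gns}. Its difficulty is described by
\begin{equation}\label{gamma}
\gamma_t^2=\inf\Big\{\int_{\mathbb R}\big(|p(y)|-|y|^t\big)_+^2dy:\ p\text{ a polynomial},\ \deg p\le t,\ p(0)=1\Big\}.
\end{equation}
Put $\beta_t=(2t/\gamma_t)^{2t}(2t+1)^{-(2t+1)}$. Then, for $B,w>0$,
\begin{equation}\label{balance}
\min_{h>0}\big\{B\beta_th^t+wh^{-1/2}\big\}=B^{\frac1{2t+1}}(w/\gamma_t)^{\frac{2t}{2t+1}},
\end{equation}
and the minimum is attained at $h=(w/(2tB\beta_t))^{2/(2t+1)}$. For integers $r\ge4$ let
\[
T_r=[1/r,r]\setminus\bigcup_{k\ge1}(2k-1/r,2k).
\]
These compact sets increase to $(0,\infty)$. A kernel $K$ has order $r$ if $\int K=1$ and $\int K(y)y^kdy=0$ for $1\le k\le r$, and we write $m_t(K)=\int|K(y)||y|^tdy$.

\begin{lemma}\label{lem:ker}
\textup{(i)} The infimum in \eqref{gamma} is attained at an even polynomial $p_t$, and $g_t(y)=\sgn(p_t(y))(|p_t(y)|-|y|^t)_+$ has compact support. For $t<2$ we have $\gamma_t^2=4t^2/((t+1)(2t+1))$.

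\textup{(ii)} On $T_r$ the function $t\mapsto\gamma_t$ is upper semicontinuous, bounded, and bounded away from zero.

\textup{(iii)} For $t\in T_r$ and $\varepsilon>0$ there is a kernel $K\in C_c^\infty(\mathbb R)$ of order $r$ with $\|K\|_2=1$ and $m_t(K)<(1+\varepsilon)\beta_t$.
\end{lemma}

\subsection{Main results}

Define $R(x)=\inf_{j\ge0}R_j(x)\in(0,\infty]$, where
\[
R_j(x)=b_j(x)+\kappa_q\sqrt{\frac{2f_{I_j(x)}\lambda_j}{n_j}}+\frac{2\kappa_q^2\lambda_j}{n_j}.
\]

\begin{theorem}\label{main}
Let $q\ge0$ and $u\ge\max(1,q)$. For every $n\ge1$ and every density $f$,
\[
{\Pr}_f\big\{|\hat f_n(x)-f(x)|\le R(x)\text{ for all }x\in(0,1]\big\}\ge1-7e^{-u},
\]
and, with a constant $c_q$ that depends only on $q$,
\[
E_f\sup_{0<x\le1}\left(\frac{|\hat f_n(x)-f(x)|}{R(x)}\right)^q\le1+c_qe^{-u}.
\]
\end{theorem}

Suppose $u=O(\log n)$. Under the assumptions of \cite[Theorem 2]{gns}, the oracle level $j^*=j^*(x)$ of that paper satisfies $b_{j^*}(x)\le C\sqrt{\log n/n_{j^*}}$ and $n_{j^*}\ge(\log n)^2/C$. Hence $R(x)\le C\sqrt{\log n/n_{j^*}}$, and $\hat f_n$ attains the rates of \cite{gns} in $q$-th mean. Theorem \ref{main} also applies to densities with zeros or poles, and it gives faster rates where $f$ is small. Indeed, suppose $f(x)\le L$ and $|f(y)-f(x)|\le L|y-x|^t$ for $|y-x|\le\eta$. Taking $2^{-jt}$ of the order of the right-hand side below gives, for large $n$,
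\[
R(x)\le C\Big\{\Big(\frac{f(x)\log n}{n}\Big)^{\frac t{2t+1}}+\Big(\frac{\log n}n\Big)^{\frac t{t+1}}\Big\}.
\]
This is a rate of the type found at a fixed point in \cite{pr16}, and here it holds at all such $x$ together.

\begin{remark}\upshape
The factor one in front of $b_j(x)$ cannot be replaced by any $c<1$. Compare the uniform density on $(0,1]$ with $(1-H|I|)1_{(0,1]}+H1_I$ at a point $x$ of a short interval $I$. The level $j=0$ would bound the two errors by $C$ and $cH+C$, with $C$ independent of $H$ and $I$. For large $H$ and $|I|\to0$ the estimator would then distinguish two laws of the sample whose total variation distance tends to zero.
\end{remark}

The factor $\kappa_q$ cannot be lowered either, even if the other two terms are given arbitrarily large weight. For an estimator $\tilde f$ and $A>0$ let
\[
\rho_A(x)=\inf_{j\ge0}\Big\{\sqrt{\frac{2f_{I_j(x)}\lambda_j}{n_j}}+Ab_j(x)+\frac{A\lambda_j}{n_j}\Big\},\qquad
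\ell_A(\tilde f,f)=\sup_{0<x\le1}\frac{|\tilde f(x)-f(x)|}{\rho_A(x)}.
\]

\begin{theorem}\label{sharp}
Let $u=u_n\to\infty$ with $u_n=o(\log n)$, let $q>0$ and $A\ge2\kappa_q$. Let $\mathcal F$ be any set of densities that contains all step densities with values in $[1/4,1/2]$ on $(0,1]$. Then, with the infimum over all estimators,
\[
\lim_{n\to\infty}\inf_{\tilde f}\sup_{f\in\mathcal F}\big(E_f\,\ell_A(\tilde f,f)^q\big)^{1/q}=\kappa_q.
\]
Moreover, $\inf_{\tilde f}\sup_{f\in\mathcal F}{\Pr}_f\{\ell_A(\tilde f,f)>\kappa\}$ tends to $0$ if $\kappa\ge2$ and to $1$ if $\kappa<2$.
\end{theorem}

We turn to H\"older classes of arbitrary order. Let
\begin{equation}\label{psi}
\psi_n(t,L,v)=L^{\frac1{2t+1}}\left(\frac{8\,v\log n}{(2t+1)\gamma_t^2\,n}\right)^{\frac t{2t+1}},\qquad
\eta_n(t)=n^{-\frac1{2t+1}}(\log n)^2.
\end{equation}
Call $(x,t,L)\in(0,1]\times T_r\times[1/r,r]$ an \emph{$r$-regular triple} of $f$ if $f(x)\ge1/r$ and $f\in\mathcal C(t,x,L,\eta_n(t))$. Define
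\[
W_r(\tilde f,f)=\sup\Big\{\frac{|\tilde f(x)-f(x)|}{\psi_n(t,L,f(x))}:\ (x,t,L)\text{ is an $r$-regular triple of }f\Big\},
\]
with $\sup\emptyset=0$, and let $\mathcal F_r$ be the set of all densities bounded by $r$.

\begin{theorem}\label{hold}
There is a single sequence of estimators $\bar f_n$ such that, for every $r\ge4$ and $\varepsilon>0$,
\[
\lim_{n\to\infty}\sup_{f\in\mathcal F_r}{\Pr}_f\{W_r(\bar f_n,f)>1+\varepsilon\}=0.
\]
\end{theorem}

\begin{theorem}\label{holdlow}
Let $t,L>0$, $0<\varepsilon<1$ and $t<t'\le(1+\varepsilon)t$. For any estimators $\tilde f_n$ there are densities $f=f^{(n)}\le1/2$, at least $1/4$ on $(0,1]$, for which the probability that both of the following hold tends to zero:
\begin{enumerate}
\item[\textup{(a)}] $|\tilde f_n(x)-f(x)|\le(1-\varepsilon)\psi_n(t,L,f(x))$ at all $x\in(0,1]$ with $f\in\mathcal C(t,x,L,1)$;
\item[\textup{(b)}] $|\tilde f_n(x)-f(x)|\le(\log n)\psi_n(t',L,f(x))$ at all $x\in(0,1]$ with $f\in\mathcal C(t',x,L,1)$.
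\end{enumerate}
In particular, $\inf_{\tilde f}\sup_{f\in\mathcal F_r}{\Pr}_f\{W_r(\tilde f,f)>1-\varepsilon\}\to1$ for every $r\ge4$.
\end{theorem}

Thus \eqref{psi} is exact at each pair $(t,L)$ separately. An estimator that improves the constant there loses the optimal rate at slightly smoother points. For $t\le1$, formula \eqref{psi} with $2$ in place of $8$ is the exact sup-norm risk found by Korostelev and Nussbaum \cite{kn} for a known H\"older ball, $v$ being the largest value of a density in the ball. In this sense spatial adaptation costs three quarters of the sample.

No continuity of the exponent in $x$ is required in Theorem \ref{hold}, and smoothness is only needed on a neighbourhood that exceeds the optimal bandwidth by a logarithmic factor. Every fixed $t>0$ is covered, but we do not claim uniformity as $t$ increases to an even integer. Unlike $\hat f_n$, the estimator $\bar f_n$ involves a diagonal argument and comes with no finite-sample guarantee.

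\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

We bound the two terms in Lemma \ref{lem:clip}, using Proposition \ref{prop:bin} below.

\emph{Step 1: the intervals are short.} The point is that the noise has to be controlled in only two cells of each block. For $l\le j$ and $I'\in\mathcal D_l$, fix intervals $I^+,I^-\in\mathcal D_j$ that maximise and minimise $f_I$ among those contained in $I'$. They do not depend on the data. Let $Z$ be the least $z\ge0$ such that, for all $l\le j$ and $I'\in\mathcal D_l$,
\begin{equation}\label{Z}
Y_{I^+}\ge f_{I^+}-2s'\sqrt{f_{I^+}},\qquad \sqrt{Y_{I^-}}\le\sqrt{f_{I^-}}+s',
\end{equation}
where $s'=\sqrt{(\lambda_j-(j-l)\log2+z)/(2n_j)}$. By \eqref{bin}, for $z\ge0$,
\begin{equation}\label{Ztail}
{\Pr}_f(Z>z)\le2\sum_{j\ge0}\sum_{l\le j}2^l\,2^{-l}(j+1)^{-3}e^{-u-z}=\frac{\pi^2}3e^{-u-z}.
\end{equation}
Fix $x$ and $l\le j$, and take $I=I_j(x)$, $I'=I_l(x)$, $s=s_{l,j}$ and $z=Z$. From \eqref{kappa} with $D=(j-l)(\log2)/\lambda_j$, and since $\lambda_j\ge1$,
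\[
s+s'\le w:=\kappa_q(1+\sqrt Z)\sqrt{\lambda_j/(2n_j)}.
\]
The function $y\mapsto(y-2s'\sqrt y)_+$ is nondecreasing, so \eqref{Z} gives $Y_{I^+}\ge y_0:=(f_I-2s'\sqrt{f_I})_+$. It also gives $\sqrt{Y_{I^-}}\le\sqrt{f_I}+s'$. As $y_0\le f_I$, we obtain from \eqref{F}
\[
F^-(Y_{I^+},s)\ge y_0-2s\sqrt{y_0}\ge f_I-2w\sqrt{f_I},\qquad
F^+(Y_{I^-},s)\le f_I+2w\sqrt{f_I}+4w^2.
\]
These bounds hold for every $l\le j$, so they bound the two endpoints of \eqref{Cj}. Since $|f_I-f(x)|\le b_j(x)$,
\begin{equation}\label{short}
\max_{c\in C_j(x)}|c-f(x)|\le(1+\sqrt Z)^2R_j(x)\qquad\text{for all }j,x.
\end{equation}

\emph{Step 2: finer intervals come close to $f(x)$.} For $l\le j$ and $I\in\mathcal D_j$ let $V_{l,I}$ be the distance from $f_I$ to $[F^-(Y_I,s_{l,j}),F^+(Y_I,s_{l,j})]$. It vanishes almost surely if $f_I=0$. Put
\[
\Xi=\sup\big\{V_{l,I}\big/\sqrt{f_I/n_l}:\ l\le j,\ I\in\mathcal D_j,\ f_I>0\big\}.
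\]
We have $(n_l/n_j)^{q/2}e^{-\lambda_{l,j}}=e^{-\lambda_j}$ and $\sum_j(j+1)2^je^{-\lambda_j}=\pi^2e^{-u}/6$. Summing the bounds of Proposition \ref{prop:bin} therefore gives
\begin{equation}\label{Xi}
{\Pr}_f(\Xi>0)\le\frac{\pi^2}3e^{-u},\qquad E_f\,\Xi^q\le C(q)e^{-u}\quad(q>0).
\end{equation}
Fix $x$ and $l$ with $b_l(x)<\infty$. Every $I\in\mathcal D_{l,j}(x)$ satisfies $|f_I-f(x)|\le b_l(x)$, and hence
\[
\sqrt{\frac{f_I}{n_l}}\le\sqrt{\frac{f_{I_l(x)}}{n_l}}+\sqrt{\frac{2b_l(x)}{n_l}}\le\sqrt{\frac{f_{I_l(x)}}{n_l}}+b_l(x)+\frac1{2n_l}\le R_l(x).
\]
Using this $l$ in \eqref{Cj}, the left endpoint of $C_j(x)$ is at most $f(x)+b_l(x)+\Xi R_l(x)$, and the right endpoint is at least $f(x)-b_l(x)-\Xi R_l(x)$. Thus
\begin{equation}\label{close}
\dist(f(x),C_j(x))\le(1+\Xi)R_l(x)\qquad\text{for all }j\ge l.
\end{equation}

Insert \eqref{short}, at level $l$, and \eqref{close} into Lemma \ref{lem:clip} and take the infimum over $l$. Almost surely,
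\[
\sup_{0<x\le1}\frac{|\hat f_n(x)-f(x)|}{R(x)}\le\max\big\{(1+\sqrt Z)^2,\,1+\Xi\big\}.
\]
By \eqref{Ztail} and \eqref{Xi} the right-hand side equals one outside an event of probability at most $2\pi^2e^{-u}/3\le7e^{-u}$. Its $q$-th moment is at most
\[
1+E_f(1+\sqrt Z)^{2q}1_{\{Z>0\}}+E_f(1+\Xi)^q1_{\{\Xi>0\}}\le1+c_qe^{-u}.
\]

\subsection{Proof of Theorem \ref{hold}}\label{sec:hold}

It suffices to find, for each $r$, estimators $\bar f_{n,r}$ with
\begin{equation}\label{fixedr}
\sup_{f\in\mathcal F_r}{\Pr}_f\{W_r(\bar f_{n,r},f)>1+3/r\}\to0.
\end{equation}
Indeed, $W_r$ and $\mathcal F_r$ increase with $r$, so we can then take $\bar f_n=\bar f_{n,r(n)}$ with $r(n)\to\infty$ slowly enough. Fix $r$ and put $\varepsilon=1/r$.

\emph{Construction.} Let $c=1/(4r)$ and $h_j=n^{-c}e^{-j/\log n}$ for $0\le j\le J$, where $J\le(\log n)^2$ is the last index with $h_J\ge n^{c-1}$. Note that $1/(2t+1)$ stays in a compact subset of $(c,1-c)$ for $t\in T_r$.

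By Lemma \ref{lem:ker}(ii), $\beta_t$ is lower semicontinuous on $T_r$. So for each kernel $K$ from Lemma \ref{lem:ker}(iii) the set $\{t\in T_r:m_t(K)<(1+\varepsilon)\beta_t\}$ is relatively open, and finitely many of these sets cover $T_r$. Apply Lebesgue's covering lemma in the variable $1/(2t+1)$. It yields $\delta>0$, independent of $n$, and for each $j$ a kernel $K_j$ from this finite family such that
\begin{equation}\label{choice}
m_t(K_j)\le(1+\varepsilon)\beta_t\qquad\text{whenever }t\in T_r\text{ and }n^{-\delta}\le h_jn^{1/(2t+1)}\le n^\delta.
\end{equation}
Let $f_n(j,x)=(nh_j)^{-1}\sum_iK_j((X_i-x)/h_j)$, and let $\bar C_j(x)$ be the interval with centre $f_n(j,x)$ and radius
\[
(1+2\varepsilon)\sqrt{\frac{2f_n(J,x)_+\log(1/h_j)}{nh_j}}.
\]
Define $\bar f_{n,r}(x)$ as the value $\theta_J$ obtained from these intervals by \eqref{clip}.

\emph{Analysis.} We work on the event of Proposition \ref{prop:ker} below. All estimates are uniform over $f\in\mathcal F_r$ and over $r$-regular triples $(x,t,L)$. Let $h^*$ be the minimiser in \eqref{balance} for
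\[
B=L,\qquad w=2\sqrt{\frac{2f(x)\log n}{(2t+1)n}}.
\]
The minimum is $\psi_n(t,L,f(x))$, and $h^*\asymp(\log n/n)^{1/(2t+1)}$. Let $l$ be the first index with $h_l\le h^*$. Then $h_l\sim h^*$, $\log(1/h_l)\sim(\log n)/(2t+1)$ and $h_l=o(\eta)$, where $\eta=\eta_n(t)$.

The polynomial $P$ in the definition of $\mathcal C(t,x,L,\eta)$ has $P(0)=f(x)$ and, for large $n$, is bounded by $2r$ on $[-\eta,\eta]$. By equivalence of norms on polynomials of degree at most $r$,
\[
|f(x+y)-f(x)|\le C|y|/\eta+L|y|^t\qquad(|y|\le\eta).
\]
Hence the quantity $v_j(x)$ of Proposition \ref{prop:ker} is $(1+o(1))f(x)$ for all $j\ge l$. As $K_j$ has order $r$, we also have, for $j\ge l$ and large $n$,
\begin{equation}\label{kbias}
|E_ff_n(j,x)-f(x)|\le Lm_t(K_j)h_j^t\le b:=(1+\varepsilon)L\beta_th_l^t.
\end{equation}
The second inequality follows from \eqref{choice} if $h_jn^{1/(2t+1)}\ge n^{-\delta}$. Otherwise it holds because $h_j/h_l=O(n^{-\delta})$ and $m_t(K_j)/\beta_t$ is bounded.

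Since $b\to0$ and $nh_J\ge n^c$, Proposition \ref{prop:ker} gives $f_n(J,x)=(1+o(1))f(x)$. A second application shows that $E_ff_n(j,x)\in\bar C_j(x)$ for all $j\ge l$. So $\dist(f(x),\bar C_j(x))\le b$ for these $j$, and by Lemma \ref{lem:clip} the error at $x$ is at most $b$ plus the length of $\bar C_l(x)$. This sum is at most
\[
(1+2\varepsilon+o(1))\big(L\beta_t(h^*)^t+w(h^*)^{-1/2}\big)=(1+2\varepsilon+o(1))\psi_n(t,L,f(x)),
\]
which proves \eqref{fixedr}.

\subsection{Proof of Theorems \ref{sharp} and \ref{holdlow}}

Both lower bounds reduce to the following recovery problem. Let $g=g^{(n)}$ satisfy $\|g\|_\infty=O(n^{-c})$ for some $c>0$. Let $g_{ik}$, $1\le i\le M$, $1\le k\le N$, be translates of $g$ that vanish outside pairwise disjoint subintervals of $(0,1]$. We think of $M$ groups of $N$ sites. For $\omega\in\{0,\dots,N\}^M$ put
\[
S(\omega)=\{(i,\omega_i):\omega_i\ne0\},\qquad
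\varphi_\omega=\tfrac131_{[-1,2]}+\sum_{(i,k)\in S(\omega)}g_{ik},\qquad
f_\omega=\frac{\varphi_\omega}{\int\varphi_\omega}.
\]
Note that $|\int\varphi_\omega-1|\le M\|g\|_1\le\|g\|_\infty$. An estimator $\hat S$ of $S(\omega)$ raises a \emph{false alarm} if it contains a pair $(i,k)$ with $\omega_i=0$.

\begin{lemma}\label{lem:rec}
Let $\mu,\zeta>0$ and $\nu,\chi\ge0$ satisfy $\zeta<\sqrt\mu+\sqrt{\mu+\nu+\chi}$, and suppose
\[
M=n^{\mu+o(1)},\qquad N=n^{\nu+o(1)},\qquad 3n\|g\|_2^2\sim2\zeta^2\log n.
\]
If $\max_\omega{\Pr}_{f_\omega}(\text{false alarm})\le n^{-\chi+o(1)}$, then $\min_\omega{\Pr}_{f_\omega}\{\hat S=S(\omega)\}\to0$. The same holds along any subsequence of sample sizes.
\end{lemma}

\begin{proof}
Observe instead a Poisson process of intensity $n'\varphi_\omega$, where $n'=n(1+1/\log n)$. By Chebyshev's inequality it has at least $n$ points with probability tending to one, uniformly in $\omega$. Apply $\hat S$ to $n$ of the points drawn at random without replacement, and output $\emptyset$ if there are too few. This does not increase the probability of a false alarm, and it changes the probability of $G_\omega=\{\hat S=S(\omega)\}$ by $o(1)$. Write $Q_\omega$ for the law of the process together with the randomisation.

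For $\omega_i\ne0$ let $\omega^i$ be $\omega$ with its $i$-th entry set to zero, and let
\[
\Lambda_i=\log\frac{dQ_{\omega^i}}{dQ_\omega}=n'\int g-\sum_X\log\big(1+3g_{i\omega_i}(X)\big),
\]
the sum being over the points of the process. Under $Q_\omega$ these variables are i.i.d., with a law that does not depend on $\omega$. For each real $\tau$,
\[
\log Ee^{\tau\Lambda_i}=\frac{n'}3\int\big[(1+3g)^{1-\tau}-1-3(1-\tau)g\big]=\big(\zeta^2\tau(\tau-1)+o(1)\big)\log n.
\]
The limit is finite and differentiable in $\tau$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz}, $\Lambda_i/\log n$ therefore satisfies a large deviation principle at speed $\log n$, whose rate is the Legendre transform $\mathcal I(y)=(y+\zeta^2)^2/(4\zeta^2)$.

The assumption on $\zeta$ gives $(\zeta-\sqrt\mu)^2<\mu+\nu+\chi$, so we can choose $y$ with
\[
\max(-\nu-\chi,-\zeta^2)<y<2\zeta\sqrt\mu-\zeta^2.
\]
Then $\mathcal I(y)<\mu$, and $p_n=Q_\omega(\Lambda_i>y\log n)\ge n^{-\mathcal I(y)+o(1)}$ satisfies $Mp_n\to\infty$.

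Let $\pi$ be the prior under which the $\omega_i$ are independent, equal to $0$ with probability $1/2$ and to each other value with probability $1/(2N)$. Then $\pi(\omega)=\pi(\omega^i)/N$ when $\omega_i\ne0$. Splitting according to whether some $\Lambda_i$ exceeds $y\log n$, and changing measure if it does, we obtain
\[
\sum_\omega\pi(\omega)Q_\omega(G_\omega)\le(1-p_n/2)^M+\frac{n^{-y}}N\sum_\omega\sum_{i:\omega_i\ne0}\pi(\omega^i)Q_{\omega^i}(G_\omega).
\]
For fixed $\omega'$, the events $G_\omega$ arising from pairs $(\omega,i)$ with $\omega^i=\omega'$ are disjoint, and each is a false alarm under $\omega'$. The double sum is thus at most $n^{-\chi+o(1)}$, and both terms tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bounds follow from Theorem \ref{main} and $R\le\kappa_q\rho_A$. For the statement in probability use the estimator with $q=0$.

For the lower bounds we allow $q=0$. Let $0<\kappa<\kappa_q$, and choose $\delta>0$ with $\kappa<\sqrt{1-\delta}\,\kappa_q$. Let $D<1$ be the maximiser in \eqref{kappa} and put
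\[
j=\lfloor\tfrac12\log_2n\rfloor,\quad l'=\lfloor(1-\delta)j\rfloor,\quad l=\lfloor(1-\delta)(1-D)j\rfloor,\quad a=\kappa\sqrt{\frac{2j\log2}{3n_j}}.
\]
The groups are the $M=2^l$ intervals of $\mathcal D_l$. Each contains $N=2^{l'-l}$ intervals of $\mathcal D_{l'}$. In each of these take the leftmost interval $I_{ik}\in\mathcal D_j$ and a point $x_{ik}\in I_{ik}$, and set $g_{ik}=a1_{I_{ik}}$. The parameters of Lemma \ref{lem:rec} are
\[
\mu=\frac{(1-\delta)(1-D)}2,\qquad\nu=\frac{(1-\delta)D}2,\qquad\zeta=\frac\kappa{\sqrt2}.
\]
With $\chi=q\nu/2$ we have $\sqrt\mu+\sqrt{\mu+\nu+\chi}=\kappa_q\sqrt{(1-\delta)/2}>\zeta$.

For large $n$ all $f_\omega$ lie in $\mathcal F$. Since $M\|g\|_1=o(a)$,
\[
f_\omega(x_{ik})=\tfrac13+a1_{\{\omega_i=k\}}+o(a),
\]
uniformly in $\omega,i,k$. The bias at $x_{ik}$ vanishes at level $j$ in all cases, at level $l'$ if $\omega_i\ne k$, and at level $l$ if $\omega_i=0$. As $\lambda_j\sim j\log2$, these levels give
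\[
\rho_A(x_{ik})\le
\begin{cases}
(1+o(1))a/\kappa&\text{if }\omega_i=k,\\
o(a)&\text{if }\omega_i\ne k,\\
CaN^{-1/2}&\text{if }\omega_i=0.
\end{cases}
\]
Given estimators $\tilde f$ and $0<\varepsilon<1/2$, let $\hat S=\{(i,k):\tilde f(x_{ik})>1/3+\varepsilon a\}$. For large $n$, the first two bounds show that $\ell_A(\tilde f,f_\omega)\le(1-2\varepsilon)\kappa$ implies $\hat S=S(\omega)$. The third shows that a false alarm implies $\ell_A(\tilde f,f_\omega)\ge\varepsilon N^{1/2}/(2C)$.

If $q=0$, then $\chi=0$ and the false alarm condition is void. If $q>0$, we need only consider subsequences along which the maximal risk of $\tilde f$ is bounded. Along these, Markov's inequality bounds the probability of a false alarm by $O(N^{-q/2})=n^{-\chi+o(1)}$. In either case Lemma \ref{lem:rec} gives
\[
\max_\omega{\Pr}_{f_\omega}\{\ell_A(\tilde f,f_\omega)>(1-2\varepsilon)\kappa\}\to1.
\]
Letting $\varepsilon\downarrow0$ and $\kappa\uparrow\kappa_q$ proves both lower bounds.
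\end{proof}

\begin{proof}[Proof of Theorem \ref{holdlow}]
Put $\vartheta=1-\varepsilon/2$. Since $\vartheta^2(1+\varepsilon)<1$, there is $\mu$ with
\[
\frac{\vartheta^2}{2t+1}<\mu<\frac{t}{t'(2t+1)}.
\]
Let $\psi=\psi_n(t,L,1/3)$, $h=(\psi/L)^{1/t}$ and $g=\vartheta\psi\,g_t(\cdot/h)$. Take $N=1$ and $M=\lfloor n^\mu\rfloor$, and centre the translates at $x_i=(i-1/2)/M$. The upper bound on $\mu$ gives $Mh\to0$ and $\psi M^{t'}\to0$. In particular the supports are disjoint for large $n$. By \eqref{psi},
\[
3n\|g\|_2^2=3n\vartheta^2\psi^2h\gamma_t^2=\frac{8\vartheta^2\log n}{2t+1}.
\]
So $\zeta=2\vartheta/\sqrt{2t+1}<2\sqrt\mu$, and Lemma \ref{lem:rec} applies with $\nu=\chi=0$.

We check the smoothness of $f_\omega$ at $x_i$. The sum of the bumps centred elsewhere, evaluated at $x_i+y$, vanishes for $|y|<1/(2M)$ and is bounded by $C\psi$. It is therefore bounded both by $C\psi(2M|y|)^{t}=o(1)|y|^t$ and by $C\psi(2M|y|)^{t'}=o(1)|y|^{t'}$. Furthermore,
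\[
|g(y)-\vartheta\psi\,p_t(y/h)|\le\vartheta\psi|y/h|^t=\vartheta L|y|^t,\qquad\int\varphi_\omega=1+O(Mh\psi)=1+o(\psi).
\]
For large $n$ it follows that $f_\omega\in\mathcal C(t,x_i,L,1)$ if $\omega_i=1$, and $f_\omega\in\mathcal C(t',x_i,L,1)$ if $\omega_i=0$. Also $f_\omega(x_i)=1/3+\vartheta\psi\omega_i+o(\psi)$, and $1/4\le f_\omega\le1/2$ on $[-1,2]$.

Suppose (a) and (b) hold for $f_\omega$. Then $\tilde f_n(x_i)\ge1/3+\varepsilon\psi/2-o(\psi)$ if $\omega_i=1$, and $\tilde f_n(x_i)=1/3+o(\psi)$ if $\omega_i=0$. Thresholding at $1/3+\varepsilon\psi/4$ thus recovers $S(\omega)$, and Lemma \ref{lem:rec} gives the first claim. The second follows on taking $t=1/2$ and $L=1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ker}}

(i) For $H\ge1$ let $\Phi_H(p)$ be the integral in \eqref{gamma} restricted to $[-H,H]$. On the affine space of admissible polynomials, $\Phi_H$ is convex, continuously differentiable and invariant under reflection. Moreover $\|p\|_{L^2[-1,1]}\le\Phi_H(p)^{1/2}+\sqrt2$. So $\Phi_H$ has an even minimiser $p^H$. As $\Phi_H(p^H)\le\gamma_t^2\le2$, these minimisers are bounded and have a limit point $p_t$ as $H\to\infty$. The minimal values increase with $H$, and for every $H_0$,
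\[
\Phi_{H_0}(p_t)\le\lim_{H\to\infty}\Phi_H(p^H)\le\gamma_t^2.
\]
Letting $H_0\to\infty$ shows that $p_t$ attains the infimum and that $\Phi_H(p^H)\to\gamma_t^2$.

If $\deg p_t<t$, then $g_t$ clearly has compact support. If $\deg p_t=t$, then $t$ is an even integer and $|p_t(y)|-|y|^t$ is a polynomial for large $|y|$. Its positive part is square integrable, so it eventually vanishes. For $t<2$ we must have $p_t=1$, which gives the formula for $\gamma_t$.

(ii) We have seen that $\gamma_t^2\le2$. Take a bounded kernel $K$ of order $r$, dilated to have such small support that $m_t(K)\le1/2$ for all $t\in T_r$. Then $1=\int Kp_t\le m_t(K)+\gamma_t\|K\|_2$, which bounds $\gamma_t$ from below.

Let $t_k\to t$ in $T_r$. Either $\deg p_t<t$, or $t$ is an even integer and then $t_k\ge t$ eventually. In both cases, for large $k$, $p_t$ is admissible for $t_k$ and the functions $(|p_t(y)|-|y|^{t_k})_+$ vanish outside a common compact set. Dominated convergence gives $\limsup_k\gamma_{t_k}\le\gamma_t$.

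(iii) Consider the norm $\mathcal N(K)=\gamma_t\|K\|_2+m_t(K)$, and let
\[
G(y)=\sgn(p^H(y))\big(|p^H(y)|-|y|^t\big)_+1_{[-H,H]}(y).
\]
The first-order conditions for $p^H$ state that $\int G(y)y^kdy=0$ for $1\le k\le t$. Hence
\[
\int G=\int Gp^H=\|G\|_2^2+m_t(G)>0.
\]
The kernel $K=G/\int G$ has order $\lfloor t\rfloor$ and satisfies $\|G\|_2\|K\|_2+m_t(K)=1$. Since $\|G\|_2\to\gamma_t$, we have $\mathcal N(K)\to1$ as $H\to\infty$.

Choose $\phi_0,\dots,\phi_r\in C_c^\infty$ with $\int\phi_k(y)y^idy=1_{\{i=k\}}$ for $0\le i\le r$. The dilates $a^{-k-1}\phi_k(\cdot/a)$ have the same moments up to order $r$, and their $\mathcal N$-norm is $O(a^{-k-1/2}+a^{t-k})$. For $k>t$ this tends to zero as $a\to\infty$. Subtracting multiples of these dilates raises the order of $K$ to $r$ at an arbitrarily small cost in $\mathcal N$. Mollifying, and restoring the moments with small multiples of the $\phi_k$, also costs arbitrarily little. We obtain $K\in C_c^\infty$ of order $r$ with $\mathcal N(K)<(1+\varepsilon)^{1/(2t+1)}$.

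Finally write $K=h^{-1}\tilde K(\cdot/h)$ with $\|\tilde K\|_2=1$. By \eqref{balance},
\[
\mathcal N(K)=\gamma_th^{-1/2}+m_t(\tilde K)h^t\ge\big(m_t(\tilde K)/\beta_t\big)^{1/(2t+1)},
\]
so $\tilde K$ is the required kernel.

\subsection{Deviation bounds for histograms and kernel estimators}

We use two standard inequalities; see \cite[Chapter 2]{blm}. Let $\Sigma$ be a sum of independent variables $\xi_i$ with $\sum_iE\xi_i^2\le v$. If $|\xi_i|\le b$, Bernstein's inequality states that $\Pr(\Sigma-E\Sigma>\sqrt{2v\lambda}+b\lambda/3)\le e^{-\lambda}$. If $\xi_i\ge0$, then $\Pr(\Sigma-E\Sigma<-\sqrt{2v\lambda})\le e^{-\lambda}$.

\begin{proposition}\label{prop:bin}
Let $I\in\mathcal D_j$, $s>0$ and $\lambda=2n_js^2$. Then
\begin{equation}\label{bin}
{\Pr}_f\big\{\sqrt{Y_I}>\sqrt{f_I}+s\big\}\le e^{-\lambda},\qquad
{\Pr}_f\big\{Y_I<f_I-2s\sqrt{f_I}\big\}\le e^{-\lambda}.
\end{equation}
The distance $V$ from $f_I$ to $[F^-(Y_I,s),F^+(Y_I,s)]$ satisfies ${\Pr}_f(V>0)\le2e^{-\lambda}$ and, if $0<q\le\lambda$,
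\[
E_fV^q\le C(q)(f_I/n_j)^{q/2}e^{-\lambda}.
\]
\end{proposition}

\begin{proof}
The count $\Sigma=n_jY_I$ is binomial with mean $m=n_jf_I$. The two inequalities above, with $v=m$ and $b=1$, give \eqref{bin}. The events $\{F^-(Y_I,s)>f_I\}$ and $\{F^+(Y_I,s)<f_I\}$ are contained in the two events of \eqref{bin}, respectively, which bounds ${\Pr}_f(V>0)$.

Put $\sigma=\sqrt{\lambda/2}$ and
\[
U_1=\big(\sqrt\Sigma-\sigma-\sqrt m\big)_+,\qquad U_2=\big(\sqrt m-\sigma-\sqrt{\Sigma+\sigma^2}\big)_+.
\]
Then $n_jV\le2\sqrt m(U_1+U_2)+U_1^2$, and we must bound the $q$-th moment of this sum by $C(q)m^{q/2}e^{-\lambda}$. For $w>0$, \eqref{bin} gives ${\Pr}_f(U_1>w)\le e^{-2(\sigma+w)^2}\le e^{-\lambda-2w^2}$. If $U_2>w$, then $F^+(\Sigma,\sigma+w/2)<m$, so ${\Pr}_f(U_2>w)\le e^{-\lambda-w^2/2}$. Integrating these tails handles $2\sqrt m(U_1+U_2)$, and also $U_1^2$ when $m\ge1$.

If $m<1$, note that $U_1>w$ forces $\Sigma\ge k:=\lceil\sigma^2+w^2\rceil\ge q/2$. Thus
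\[
{\Pr}_f(U_1>w)\le\frac{m^k}{k!}\le e^{e^2}m^{q/2}e^{-2k}\le e^{e^2}m^{q/2}e^{-\lambda-2w^2},
\]
and another integration completes the proof.
\end{proof}

\begin{proposition}\label{prop:ker}
In the setting of Section \ref{sec:hold} let
\[
v_j(x)=\max\Big\{\frac1r,\ \int K_j^2(y)f(x+h_jy)dy\Big\}.
\]
With probability tending to one, uniformly in $f\in\mathcal F_r$,
\[
|f_n(j,x)-E_ff_n(j,x)|\le(1+\varepsilon)\sqrt{\frac{2v_j(x)\log(1/h_j)}{nh_j}}\qquad\text{for all }j\le J,\ x\in[0,1].
\]
\end{proposition}

\begin{proof}
Fix $j$ and write $h=h_j$, $K=K_j$. For $\phi\in\{K,K'\}$ let $\Delta_\phi(x)$ be $(nh)^{-1}\sum_i\phi((X_i-x)/h)$ minus its mean. Bernstein's inequality gives
\begin{equation}\label{bern}
{\Pr}_f\Big\{|\Delta_\phi(x)|>\sqrt{\frac{2\lambda\int\phi^2(y)f(x+hy)dy}{nh}}+\frac{\|\phi\|_\infty\lambda}{3nh}\Big\}\le2e^{-\lambda}.
\end{equation}
First use \eqref{bern} with $\phi=K'$ and $\lambda=5\log n$ on a grid of mesh $n^{-3}$ in $[0,1]$. As $\Delta_{K'}$ is $Cn^2$-Lipschitz, we get $\sup_{[0,1]}|\Delta_{K'}|\le C\sqrt{\log n/(nh)}$ outside an event of probability $O(n^{-2})$.

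Next use \eqref{bern} with $\phi=K$ and $\lambda=(1+\varepsilon)\log(1/h)$ on a grid of mesh $h^{1+\varepsilon/2}$. The exceptional probability is $O(h^{\varepsilon/2})$. The derivative of $\Delta_K$ is $-\Delta_{K'}/h$, so between grid points $\Delta_K$ varies by at most $Ch^{\varepsilon/2}\sqrt{\log n/(nh)}$. The function $v_j$ is $C/h$-Lipschitz, so it varies by at most $Ch^{\varepsilon/2}$. These variations and the second term in \eqref{bern} are negligible, because $v_j\ge1/r$ and $n^{c-1}\le h\le n^{-c}$. Since $\sqrt{1+\varepsilon}<1+\varepsilon$, the claimed bound follows for this $j$ and large $n$. The constants depend only on $r$, and the exceptional probabilities sum over $j\le J$ to $O(n^{-c\varepsilon/2}\log^2n)$.
\end{proof}

\end{document}
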